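\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{informal}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vcg}{\mathrm{VCG}}

\title{VCG-Based and Sealed-Bid Auctions in Dominant Strategies\\
Lose $\sqrt m$ Even for Matroid-Based Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider auctions of $m$ items to $n$ bidders with gross substitutes valuations.
The VCG mechanism maximizes welfare with polynomial communication, but only in ex-post equilibrium.
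The best known deterministic mechanisms with \emph{dominant} strategies lose a factor of about $\sqrt m$.
They are maximal-in-range (``VCG-based''), and they are sealed-bid.
Dobzinski, Ron, and Vondr\'ak (2022) asked whether a dominant-strategy maximal-in-range mechanism can do better.

We show that it cannot, up to logarithmic factors.
With $2^k$ bits of communication, its approximation ratio is $\Omega(\min\{n,\sqrt{m/(k\log(m/k))}\})$.
We also show that the optimal ratio of truthful sealed-bid mechanisms, maximal-in-range or not, is $\Theta(\min\{n,\sqrt{m/k}\})$.
Both lower bounds hold for matroid-based valuations (a proper subset of gross substitutes), and both allow randomization.
For gross substitutes, the best previous exponent in either setting was $1/7$.

Our main tool comes from Collina and Weinberg's hardness proof for revenue maximization: hide a perturbation in a uniform matroid, then combine it with other valuations by scaled disjoint union and item truncation.
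\end{abstract}

\section{Introduction}

A central question of algorithmic mechanism design is how much welfare must be lost by an auction that is both truthful and communication-efficient.
Gross substitutes valuations look like the one rich class for which the answer is ``none.''
An optimal allocation can be found with polynomial communication~\cite{NS06}, and VCG payments make truthful play an ex-post equilibrium.
However, that protocol is interactive, and a bidder may gain by lying if the others react to what she says.
Dobzinski, Ron, and Vondr\'ak~\cite{DRV22} showed that exact welfare maximization in \emph{dominant} strategies requires exponential communication.

This leaves approximation.
With polynomial communication, the best deterministic dominant-strategy guarantee is $O(\sqrt{m/\log m})$~\cite{DNS10,QW24}, and it holds for all subadditive valuations.
The mechanisms behind it have two features.
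They are \emph{maximal-in-range}: they run VCG over a restricted set of allocations.
They are also \emph{sealed-bid}: every bidder sends one message, and all messages are simultaneous.
One might hope that either template does much better on gross substitutes.
The known impossibilities for maximal-in-range mechanisms do not apply to this class, and whether such mechanisms can beat $\sqrt m$ in dominant strategies is posed as an open question in~\cite{DRV22}.
Our first main result answers it.

\begin{informal}[See Theorem~\ref{thm:mir}]
Every dominant-strategy maximal-in-range mechanism for matroid-based valuations with polynomial communication has approximation ratio $\Omega(\sqrt m/\log m)$.
\end{informal}

Our second main result determines the power of the other template up to a constant factor.
It assumes nothing about how the allocation is computed from the bids.

\begin{informal}[See Theorem~\ref{thm:sealed}]
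For every valuation class between matroid-based and subadditive, the optimal approximation ratio of truthful sealed-bid mechanisms with polynomial communication is $\Theta(\sqrt{m/\log m})$.
Randomization does not help.
\end{informal}

Both proofs adapt an idea of Collina and Weinberg~\cite{CW20}.
They observe that the rank function of a uniform matroid can be lowered at any one of exponentially many sets, and that this hidden set determines the maximizer of a difference of two valuations.
They then use disjoint unions and truncations to make a mechanism depend on the hidden set, without leaving the matroid-based class.
For us, the difference is a bidder's value minus a price.
We show that a mechanism must learn whether a bundle was lowered if it ever makes a close decision about that bundle.
A short message answers few such questions, so the mechanism cannot adapt its bundles to the bidders' interests.
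In both theorems, the inputs on which the mechanism fails are \emph{additive}.
The perturbed valuations only serve to constrain it.

\subsection{Context and Related Work}

Two previous works are closest to ours.
Besides the result on exact welfare, \cite{DRV22} proves an $m^{1/16}$ lower bound for simultaneous algorithms with gross substitutes bidders.
Qiu~\cite{Qiu26} recently proved an $\Omega((m/k)^{1/7})$ lower bound for all deterministic dominant-strategy mechanisms with gross substitutes bidders and $2^k$ communication, and an $\Omega((m/k)^{1/5})$ lower bound for XOS bidders.
Our results cover fewer mechanisms than Qiu's, but reach the optimal exponent for them and allow randomization.
From~\cite{RSTWZ21,DRV22} we take the observation that opponents can condition their later play on a bidder's message.
The probe items in Section~\ref{sec:mir} resemble the special high-value item in~\cite{Qiu26}.

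Lower bounds for maximal-in-range mechanisms were developed in~\cite{DN11,BDF10,DSS15,QW24}, and we follow these works in looking for a shattered set of items.
Qiu and Weinberg~\cite{QW24} prove the bound $\Omega(\sqrt{m/(k\log(m/k))})$ for submodular bidders, and also a lower bound for simultaneous implementations of maximal-in-range mechanisms on that class.
Their main bound comes from the communication needed to optimize over the range.
For gross substitutes it is cheap to optimize over \emph{all} allocations, so our hardness must come from incentives.

Without incentives, sealed bids achieve $\tilde O(m^{1/3})$ for XOS bidders~\cite{DNO14}, and this exponent is tight~\cite{Assadi17}.
So Theorem~\ref{thm:sealed} separates truthful from non-truthful sealed bidding by a polynomial factor, and it cannot follow from a lower bound for simultaneous algorithms.
Its input distribution has a shared center and private petals, as in~\cite{DNO14}.
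The use of near-ties in a bidder's menu goes back to Dobzinski~\cite{Dob11,Dob16}.
With interaction, randomized truthful mechanisms achieve $O(\log\log m)$ for XOS bidders~\cite{RS26}.

\subsection{Summary and Roadmap}

We show that neither template behind the known deterministic mechanisms improves polynomially on $\sqrt m$ for gross substitutes.
We do not determine the ratio of \emph{arbitrary} deterministic dominant-strategy mechanisms for this class.
Our results imply that a polynomial improvement would have to abandon both templates.

Section~\ref{sec:prelim} states the model and recaps the tools of~\cite{CW20}.
Section~\ref{sec:hide} describes the perturbations we use.
Section~\ref{sec:mir} treats maximal-in-range mechanisms, and Section~\ref{sec:sealed} treats sealed bids.
All omitted proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Valuation Functions}

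There are $n$ bidders and a set $[m]$ of items.
A valuation $v$ is \emph{matroid-based} if there are a matroid on $[m]$ and nonnegative item weights such that $v(S)$ is the maximum weight of an independent subset of $S$.
Recall that
\[
\text{additive}\subsetneq\text{matroid-based}\subsetneq\text{gross substitutes}\subsetneq\text{submodular}\subsetneq\text{XOS}\subsetneq\text{subadditive}.
\]
Let $\cV$ be the class of matroid-based valuations whose weights are integers at most $m^6$.
Our lower bounds only need the mechanism to work on $\cV$, so they do not rely on high precision.
For a vector $y$, write $y(S):=\sum_{e\in S}y_e$.
Logarithms are base $2$, and we assume $m\ge 315$.

\subsection{Formal Problem Statements}

We use the blackboard model of~\cite{DRV22,Qiu26}.
A deterministic mechanism is a finite rooted tree.
At each internal node all bidders simultaneously send public messages, and distinct tuples of messages lead to distinct children.
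Each leaf specifies disjoint bundles and payments.
A bidder's utility is her value minus her payment.
A \emph{strategy} chooses a message at every node, and the mechanism prescribes a strategy for each valuation.
We say that a valuation ``sends'' a message when its prescribed strategy does.

The \emph{communication} $c$ is the maximum length of a transcript.
We only use the fact that a bidder has at most $2^c$ possible messages at any node.
A mechanism is:
\begin{itemize}
\item \emph{truthful} if no bidder gains by imitating another valuation when the others follow prescribed strategies;
\item \emph{dominant-strategy incentive compatible} (DSIC) if each prescribed strategy is optimal against all strategies of the others;
\item \emph{normalized} if, under prescribed strategies, all payments and all utilities are nonnegative (these are the standing assumptions of~\cite{Qiu26}, and VCG with Clarke payments satisfies them);
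\item \emph{maximal-in-range} (MIR) if there is a set $\cA$ of allocations, its \emph{range}, such that it always outputs a welfare-maximizing member of $\cA$;
\item \emph{sealed-bid} if the root is its only internal node.
\end{itemize}
A \emph{randomized} mechanism has one of these properties if it is a distribution over deterministic mechanisms that have it.
Its communication is the maximum over that distribution.
A mechanism is an $\alpha$-approximation if its expected welfare is at least $1/\alpha$ times the optimum on every input.

We cite one upper bound.

\begin{theorem}[\cite{QW24}]\label{thm:QW}
For $k=\Omega(\log m)$ with $k\le m$, there is a deterministic MIR mechanism for subadditive bidders with ratio $O(\sqrt{m/k})$ that makes $2^{O(k)}$ simultaneous value queries.
\end{theorem}

This mechanism is sealed-bid, MIR, and DSIC.
So is the second-price auction for the bundle of all items, which is an $n$-approximation.

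\subsection{Recap of~\cite{CW20}}

Collina and Weinberg call a class \emph{perturbable} if it contains a valuation that can be lowered at any one of many sets without leaving the class.
Their example is $\min\{|S|,m/2\}$, lowered at one set of size $m/2$.
They combine such valuations by two operations:
\begin{itemize}
\item The \emph{scaled disjoint union} adds positive multiples of valuations defined on disjoint sets of items.
\item The \emph{item truncation} of $v$ at $r$ is $S\mapsto\max\{v(T):T\subseteq S,\ |T|\le r\}$.
\end{itemize}
These correspond to the direct sum and the truncation of matroids, so both preserve being matroid-based.

\section{How Much Can a Matroid Hide?}\label{sec:hide}

One lowered set is enough to defeat an algorithm that makes queries.
It is not enough here, because a bidder could simply announce the set.
We instead lower many sets independently.
This gives the standard sparse paving matroids, and the partition below is due to Graham and Sloane~\cite{GS80}.

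\begin{definition}[Code]
A family $\cC$ of $r$-subsets of $Y$ is a \emph{code} if $|T\setminus T'|\ge2$ for all distinct $T,T'\in\cC$.
For $\cB\subseteq\cC$, let $\cM(Y,r,\cB)$ consist of all subsets of $Y$ of size at most $r$ that are not in $\cB$.
\end{definition}

\begin{lemma}\label{lem:code}
Let $1\le r\le|Y|$.
If $\cC$ is a code and $\cB\subseteq\cC$, then $\cM(Y,r,\cB)$ is a matroid.
Moreover, the $r$-subsets of $Y$ can be partitioned into at most $|Y|$ codes.
\end{lemma}

Both lower bounds use Lemma~\ref{lem:code} in the same way.
We find a code $\cC$ such that a bidder's message must distinguish all $2^{|\cC|}$ choices of $\cB$, and conclude that $|\cC|\le c$.

\section{From Dominant Strategies to Small Ranges}\label{sec:mir}

We want to show that a range with a good approximation ratio contains a subproblem that is hard in dominant strategies.
Two simple attempts explain which subproblem we need.

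\medskip\noindent\textbf{Failed Attempt 1.}
For submodular bidders, it suffices to find some items that the range allocates freely and to embed a hard welfare maximization problem on them.
For gross substitutes, that problem has an efficient protocol.

\medskip\noindent\textbf{Failed Attempt 2.}
Exact welfare maximization for two bidders is hard in dominant strategies~\cite{DRV22}.
So we could look for two bidders who divide some items between them in every possible way.
A good range shatters roughly $m/n$ items when $n$ is comparable to its ratio, but each item has its own pair of bidders.
Passing to a single pair leaves about $m/n^3$ items, so this attempt stops at $n\approx m^{1/3}$.

\medskip
To reach $\sqrt m$, we can afford to fix only \emph{one} bidder of each pair.

\begin{definition}[Split]
Bidder $i$ \emph{splits} a set $X$ of items in $\cA$ if there is a map $\rho:X\to[n]\setminus\{i\}$ with the following property.
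For every $T\subseteq X$, some allocation in $\cA$ gives each item of $T$ to $i$ and each $e\in X\setminus T$ to $\rho(e)$.
We call $i$ the \emph{center} and the bidders in $\rho(X)$ the \emph{rivals}.
\end{definition}

Subsets of a split set are also split.
A range with no large split set performs poorly on a very simple input.

\begin{lemma}\label{lem:count}
Let $n\ge2$, and suppose no bidder splits more than $d$ items in $\cA$.
Give each item an independent, uniformly random owner, and let each bidder's value be the number of her own items that she receives.
Then the expected maximum welfare over $\cA$ is at most $12m/n+(2nd+1)\log n+1$.
\end{lemma}

It remains to rule out large split sets.
The difficulty is that each rival may control just one item.
A rival who loses her item pays nothing, so a mechanism can safely ask her for her bid.
We need a rival who is forced to speak and whose \emph{payment} depends on the center's hidden perturbation.

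\subsection{Our Construction}

Suppose the center splits $X=Y\sqcup\{e_1,e_2\}$, where $|Y|=2r$ and $r\ge1$.
We call $e_1$ and $e_2$ the \emph{probes}.
Let $L:=100r$, and let $\cC$ be a code of $r$-subsets of $Y$ with $|\cC|\ge\binom{2r}{r}/(2r)$, which exists by Lemma~\ref{lem:code}.
Throughout this section and its proofs, values are measured in units of $m^2$.
Thus every valuation below, and its multiples by $s/m^2$ for $s=0,1,\dots,m^2$, belong to $\cV$.

\medskip\noindent\textbf{Step One: Scaled Disjoint Union.}\\
\textsc{Input}: $w\in\{0,30\}$, a family $\cB\subseteq\cC$, and $\lambda_1,\lambda_2\in\{0,1,\dots,3L\}$ with $\max\{\lambda_1,\lambda_2\}=3L$.\\
\textsc{Output}: the sum of $w$ times the rank function of $\cM(Y,r,\cB)$ and the additive valuation with value $\lambda_b$ for $e_b$, $b\in\{1,2\}$.

\medskip\noindent\textbf{Step Two: Item Truncation.}\\
\textsc{Output}: the valuation from Step One truncated at $r+1$, which we denote $f[\lambda_1,\lambda_2,w,\cB]$.

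\medskip
These valuations form the center's domain.
Rival $j$ is additive on $X_j:=\rho^{-1}(j)$.
Her value $y_e$ is any integer in $[10,20]$ for $e\in Y$, and any integer in $[L,2L]$ for a probe.
All other bidders have the zero valuation.
Let $D=\prod_iD_i$ be the resulting set of profiles.

The truncation is what links the probes to $\cB$.
If the center takes one probe, she has room for $r$ items of $Y$, and $\cB$ matters.
If she takes both, she has room for only $r-1$, and $\cB$ is irrelevant.
So the externality of a rival who wins a probe reveals whether a set belongs to $\cB$.

\subsection{Correctness}

Let $W(v)$ be the maximum welfare of profile $v$ over $\cA$, and let $\vcg_i(v):=W(v)-W(0,v_{-i})$.
Call two valuations \emph{$\eta$-close} if they differ by at most $\eta$ on every bundle.
The next lemma says that when a bidder's message separates two close valuations, the others' simultaneous messages must almost determine her utility.

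\begin{lemma}\label{lem:boundary}
Fix a normalized DSIC MIR mechanism, and a node $x$ through which every profile in $D$ passes.
Suppose $t,t'\in D_i$ are $\eta$-close and send different messages at $x$, while $a,a'\in D_{-i}$ send the same messages at $x$.
Then $|\vcg_i(t,a)-\vcg_i(t,a')|\le2\eta+2$.
\end{lemma}

We apply Lemma~\ref{lem:boundary} three times, at the first node where anyone reveals anything.
First, the center must reveal something there, because every rival's utility depends on her valuation.
Second, some rival must then reveal something about her value for a probe, because the center's utility depends on it.
Third, that rival's utility depends on $\cB$, so the center must reveal all of $\cB$.

\begin{lemma}\label{lem:split}
If some bidder splits $2r+2$ items in the range of a normalized DSIC MIR mechanism for $\cV$, then its communication is at least $\binom{2r}{r}/(2r)$.
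\end{lemma}

\subsection{Putting Everything Together}

\begin{theorem}\label{thm:mir}
Let $k$ be an integer with $\log m\le k\le m/2$.
Every normalized DSIC MIR mechanism for $\cV$ with communication at most $2^k$, deterministic or randomized, has approximation ratio at least
\[
\frac1{20}\min\left\{n,\ \left\lfloor\sqrt{\frac{m}{k\log(m/k)}}\right\rfloor\right\}.
\]
\end{theorem}

\begin{proof}
By giving surplus bidders the zero valuation, we may assume that $n$ equals the minimum above.
We may also assume $n\ge2$.
Then $nk\log n\le m/n$.

Fix a deterministic mechanism.
For $r=k+1\ge9$ we have $\binom{2r}{r}/(2r)\ge4^r/(2r(2r+1))\ge2^r>2^k$.
By Lemma~\ref{lem:split}, no bidder splits more than $2k+3\le3k$ items.
On the input of Lemma~\ref{lem:count}, the expected welfare is therefore at most
\[
12m/n+(6nk+1)\log n+1\le12m/n+8nk\log n\le20m/n,
\]
while the optimum is always $m$.
The input distribution does not depend on the mechanism, so the bound extends to randomized mechanisms by averaging.
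\end{proof}

By Theorem~\ref{thm:QW}, this is tight up to a factor $O(\sqrt{\log(m/k)})$.

\section{From Sealed Bids to Short Lists}\label{sec:sealed}

We now drop the MIR and normalization assumptions, and consider an arbitrary deterministic truthful sealed-bid mechanism for $\cV$.
Fix the other bidders' valuations.
Bidder $i$'s \emph{menu} is the set of bundles that she can obtain by varying her own valuation.
By truthfulness, each bundle $S$ on the menu has a single price $P(S)$, and she receives a maximizer of $v_i(S)-P(S)$.

One might hope to show that a bidder can only ever receive one of a few bundles.
This is false: a mechanism can give her, for free, all the items that nobody else wants.
We show that such gifts are essentially the only exception.

\subsection{Our Construction}

Let $K:=m^4$ and $\Lambda:=2m^5$.
For a set $H\subseteq[m]$, a vector $\eps\in\{K+1,\dots,2K\}^m$, and an integer $\theta\ge0$, define the additive valuation
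\[
a_{H,\eps,\theta}(S):=\theta\,|S\cap H|+\eps(S).
\]
Think of $H$ as the items the bidder cares about, and of $\eps$ as a small background value that breaks ties.
Note that $a_{H,\eps,0}$ does not depend on $H$.

\begin{definition}[Generic]
A menu is \emph{generic} for $(H,\eps)$ if, for each $s$, at most one bundle maximizes $\eps(S)-P(S)$ among the bundles on the menu with $|S\cap H|=s$.
\end{definition}

Lower $\theta$ from $\Lambda$ to $0$.
Either the bidder's bundle never changes, or at some point she is nearly indifferent between it and a bundle with fewer items of $H$.
At that point, a hidden perturbation would reverse her choice.
She sends her message without seeing the menu, so the message must cover every bundle for which this can happen.

\begin{lemma}\label{lem:list}
Suppose the communication is $c\ge1$.
For each $i$, $H$, and $\eps$, there is a family $\cL(i,H,\eps)$ of at most $cm^8$ subsets of $H$, including $\emptyset$, with the following property.
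Let $v_{-i}$ induce a menu that is generic for $(H,\eps)$.
Let $T$ and $G$ be the bundles that $i$ receives against $v_{-i}$ with valuations $a_{H,\eps,\Lambda}$ and $a_{H,\eps,0}$, respectively.
Then $T=G$ or $T\cap H\in\cL(i,H,\eps)$.
\end{lemma}

\noindent\textbf{The Hard Distribution} (for $n\ge2$).
Put each item in a set $B$ independently with probability $1/n$.
Then, independently for each bidder $i$:
\begin{enumerate}
\item Put each item outside $B$ in $A_i$ independently with probability $1/(n-1)$, and set $H_i:=B\cup A_i$.
\item Draw $\eps_i$ uniformly from $\{K+1,\dots,2K\}^m$.
\item Toss a fair coin to decide whether $i$ is \emph{active}.
Her valuation is $a_{H_i,\eps_i,\Lambda}$ if so, and $a_{H_i,\eps_i,0}$ if not.
\end{enumerate}

Neither case of Lemma~\ref{lem:list} yields much welfare.
The gift $G$ is chosen without knowledge of $A_i$, so it rarely meets $A_i$.
The list is chosen without knowledge of which half of $H_i$ is $B$, so each large bundle on it uses many items of $B$.
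All bidders compete for those items.

\begin{lemma}\label{lem:welfare}
Let $k\ge\log m$ and $2\le n\le\sqrt{m/k}$.
On the hard distribution, the expected optimal welfare is at least $\Lambda m/6$.
Every deterministic truthful sealed-bid mechanism for $\cV$ with communication at most $2^k$ has expected welfare at most $28\Lambda m/n$.
\end{lemma}

\subsection{Putting Everything Together}

\begin{theorem}\label{thm:sealed}
Let $\log m\le k\le m$.
Every truthful sealed-bid mechanism for $\cV$ with communication at most $2^k$, deterministic or randomized, has approximation ratio at least
\[
\frac1{168}\min\left\{n,\ \left\lfloor\sqrt{m/k}\right\rfloor\right\}.
\]
Consequently, there is a constant $C$ such that for $k\ge C\log m$, with $n$ and all values polynomially bounded integers, the optimal ratio is $\Theta(\min\{n,\sqrt{m/k}\})$ for every class that contains $\cV$ and consists of subadditive valuations.
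\end{theorem}

\begin{proof}
Give surplus bidders the zero valuation, so that $n$ equals the minimum above.
The bound is trivial if $n=1$.
Otherwise it follows from Lemma~\ref{lem:welfare}, by averaging over the mechanism's randomness.
For the upper bound, use the better of Theorem~\ref{thm:QW} and the second-price auction for the bundle of all items.
\end{proof}

\appendix

\section{Omitted Proofs from Section~\ref{sec:hide}}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Every set of size less than $r$ is independent, so the family is nonempty and downward closed.
For augmentation, let $I$ and $J$ be independent with $|I|<|J|$.
The only nontrivial case is $|I|=r-1$ and $I\not\subseteq J$.
Then $J\setminus I$ contains two distinct items $e,e'$.
The sets $I\cup\{e\}$ and $I\cup\{e'\}$ differ in one item, so at most one of them is in $\cC$, and the other is independent.

For the partition, identify $Y$ with the integers modulo $|Y|$, and group the $r$-subsets by the sum of their elements.
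Exchanging one item changes the sum, so each group is a code.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:mir}}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We use the counting argument of Natarajan~\cite{Nat89} and Haussler and Long~\cite{HL95}.
Say that a class $\cH\subseteq[n]^X$ \emph{shatters} $X'\subseteq X$ if there are $g_0,g_1\in[n]^{X'}$ that differ at every item, and every function that agrees with $g_0$ or $g_1$ at each item of $X'$ extends to a member of $\cH$.
We claim that if $|X|=z$ and $\cH$ shatters no set larger than $N$, then
\[
|\cH|\le\sum_{s=0}^{N}\binom zs n^{2s}\le2^zn^{2N}.
\]
This is clear if $z=0$ or $N=0$.
Otherwise, delete one item, and let $\cH'$ be the class of restrictions to the remaining items.
For labels $a<b$, let $\cH_{ab}$ consist of the restrictions that extend by both $a$ and $b$.
Then $|\cH|\le|\cH'|+\sum_{a<b}|\cH_{ab}|$, and no $\cH_{ab}$ shatters a set larger than $N-1$.
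The claim follows by induction on $z$.

For $X\subseteq[m]$, let $\cH_X\subseteq[n]^X$ contain the restrictions to $X$ of the allocations in $\cA$ that assign every item of $X$.
This class shatters no set larger than $N:=nd$.
Otherwise, some bidder would equal $g_0(e)$ for more than $d$ items $e$, and she would split those items with $\rho=g_1$.

Let $Z$ be the maximum welfare over $\cA$, and let $z:=\lceil11m/n+(2N+1)\log n\rceil$.
If $Z\ge z$, then for some $X$ of size $z$ the owners of the items in $X$ form a member of $\cH_X$.
Hence
\[
\Pr[Z\ge z]\le\binom mz\frac{2^zn^{2N}}{n^z}\le\left(\frac{2\mathrm{e}m}{zn}\right)^zn^{2N}\le2^{-z}n^{2N}\le\frac1n.
\]
Since $Z\le m$, we get $\E[Z]\le z+m/n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
Let $u(v)$ be bidder $i$'s utility on profile $v$.
We first show that $|u(v)-\vcg_i(v)|\le1$ for $v\in D$.
Fix $v_{-i}$, and let $i$ have valuation $(s/m^2)v_i$ for $s=0,\dots,m^2$.
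Let $u_s$ be her utility, $W_s$ the welfare, and $b_s$ the value of her bundle under $v_i$.
Truthfulness gives $u_{s+1}-u_s\in[b_s/m^2,\,b_{s+1}/m^2]$.
Optimality within the range puts $W_{s+1}-W_s$ in the same interval.
Also, $u_0=0$ because the mechanism is normalized.
Summing over $s$ gives
\[
|u(v)-\vcg_i(v)|\le\frac{b_{m^2}-b_0}{m^2}\le\frac{v_i([m])}{m^2}\le\frac{630r}{m^2}\le1,
\]
where we used $r\le m/2$ and $m\ge315$.

Now consider the runs on $(t,a)$ and $(t',a')$.
They share the path to $x$, and at $x$ they differ only in bidder $i$'s message.
So each other bidder has a single strategy that follows $a$ along the first run and $a'$ along the second.
Against these strategies, dominance says that $t$ weakly prefers the outcome of $(t,a)$ to that of $(t',a')$.
Thus $u(t,a)\ge u(t',a')-\eta$.
Truthfulness gives $u(t',a')\ge u(t,a')-\eta$.
Exchanging the roles of $a$ and $a'$, we get $|u(t,a)-u(t,a')|\le2\eta$, and the lemma follows.
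\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Describe a profile by the center's valuation $f$ and the vector $y$ of the rivals' values.
Because $X$ is split, the mechanism maximizes welfare exactly on such profiles.
That is,
\[
W(f,y)=y(X)+\sigma(f,y),\qquad\text{where }\ \sigma(f,y):=\max_{T\subseteq X}\{f(T)-y(T)\}.
\]
Let $y^{-j}$ be $y$ with its coordinates in $X_j$ set to zero.
The center's VCG utility is $\sigma(f,y)$, and rival $j$'s is
\[
y(X_j)-\pi_j(f,y),\qquad\text{where }\ \pi_j(f,y):=\sigma(f,y^{-j})-\sigma(f,y).
\]

Call an item's weight for the center, minus its coordinate in $y$, its \emph{net weight}.
Then $\sigma(f,y)$ is the maximum net weight of an independent set.
Items of $Y$ have net weight at most $30$.
Therefore:
\begin{itemize}
\item[$(*)$] A probe with net weight above $30$ belongs to every independent set of maximum net weight.
\end{itemize}
Indeed, a set that misses this probe can add it or, if it has size $r+1$, exchange it for an item of $Y$.

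Any two valuations of a rival are joined by a path of $1$-close valuations in her domain.
Any two valuations of the center are joined by a path of $30r$-close valuations: in each step, change one $\lambda_b$ by $1$, change $w$, or add or remove one set of $\cB$.
The welfare-maximizing recipient of $e_1$ differs between the center's valuations $f[0,3L,0,\emptyset]$ and $f[3L,3L,0,\emptyset]$, so not all profiles in $D$ reach the same leaf.
Let $x$ be the first node at which two profiles in $D$ send different messages.
Every profile in $D$ passes through $x$.

\medskip\noindent\emph{Step 1: the center's message at $x$ is not constant.}
Suppose it is.
Then some rival $j$ has two $1$-close valuations that send different messages.
Let $y$ be a rival profile that includes one of them.
By Lemma~\ref{lem:boundary}, $\pi_j(f,y)$ varies by at most $4$ as $f$ ranges over the center's domain.
We contradict this in two cases.
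\begin{itemize}
\item Suppose $X_j$ contains a probe, say $e_1$.
With $w=0$ the center is additive on the probes, so
\[
\pi_j(f[3L,3L,0,\emptyset],y)-\pi_j(f[0,3L,0,\emptyset],y)=y_{e_1}\ge L.
\]
\item Suppose $X_j\subseteq Y$.
Then $\pi_j(f[3L,0,0,\emptyset],y)=0$.
With $f[3L,0,30,\emptyset]$, the center's best choice is $e_1$ together with the $r$ cheapest items of $Y$.
Every item of $Y$ costs at least $10$ under $y$, so making the items of $X_j$ free lowers the cost of the $r$ cheapest by at least $10$.
Hence $\pi_j(f[3L,0,30,\emptyset],y)\ge10$.
\end{itemize}

\noindent\emph{Step 2: a rival's message depends on her value for a probe.}
By Step 1, the center has two $30r$-close valuations that send different messages at $x$.
Let $f$ be one of them.
By symmetry between the probes, assume that $f$ has $\lambda_1=3L$, and let $j:=\rho(e_1)$.

For $T\in\cC$, consider the rival profiles with value $10$ on $T$, value $20$ on $Y\setminus T$, and $y_{e_2}=L$.
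Raise $y_{e_1}$ from $L$ to $2L$.
By $(*)$, the center's VCG utility $\sigma(f,y)$ falls by exactly $L$, and $L>2\cdot30r+2$.
By Lemma~\ref{lem:boundary}, the rivals cannot send the same messages at the two endpoints.
Only $j$'s valuation has changed.
So among these profiles there is one, $y^T$, at which $j$'s message changes when $y_{e_1}$ increases by $1$.

\medskip\noindent\emph{Step 3: the center reveals $\cB$.}
Let $g_\cB:=f[60,3L,30,\cB]$, and fix $T\in\cC$.

Under $y^T$, the probe $e_1$ has negative net weight and $e_2$ has net weight $2L$.
So the center takes $e_2$ and an independent subset of $Y$.
The set $T$ has net weight $20r$, and every other subset of $Y$ of size at most $r$ has net weight at most $20r-10$.
Hence
\[
\sigma(g_\cB,y^T)=2L+20r\ \text{ if }T\notin\cB,
\qquad
\sigma(g_\cB,y^T)\le2L+20r-10\ \text{ if }T\in\cB.
\]

Under $(y^T)^{-j}$, the probe $e_1$ has net weight $60$.
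By $(*)$, the center takes both probes.
This leaves room for only $r-1$ items of $Y$, and all such sets are independent.
So $\sigma(g_\cB,(y^T)^{-j})$ does not depend on $\cB$.

It follows that if exactly one of $\cB,\cB'$ contains $T$, then $j$'s VCG utilities at $(g_\cB,y^T)$ and $(g_{\cB'},y^T)$ differ by at least $10$.
Apply Lemma~\ref{lem:boundary} to $j$ with $\eta=1$, using the two valuations found in Step 2.
It shows that $g_\cB$ and $g_{\cB'}$ send different messages at $x$.
This holds for every $T\in\cC$, so the center has at least $2^{|\cC|}$ messages at $x$, and $c\ge|\cC|$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:sealed}}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Fix $i$, $H$, and $\eps$.
For a generic menu, let $g(s)$ be the maximum of $\eps(S)-P(S)$ over its bundles with $|S\cap H|=s$, and let $T_s$ be the unique maximizer.
We only consider values of $s$ that occur on the menu.
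For an integer $1\le\theta\le\Lambda+1$, say that the menu \emph{exposes} $T_r\cap H$ at $\theta$ if:
\begin{enumerate}
\item[(a)] $g(s)<g(r)$ for all $s>r$;
\item[(b)] $\theta s+g(s)<\theta r+g(r)$ for all $s<r$; and
\item[(c)] $\theta s+g(s)\ge\theta r+g(r)-m$ for some $s<r$.
\end{enumerate}
Let $\cL(i,H,\eps)$ consist of $\emptyset$ and all sets exposed at some $\theta$ by some generic menu of bidder $i$.

\medskip\noindent\emph{The list has the stated property.}
By truthfulness and genericity, $T=T_r$ and $G=T_{r_0}$, where $r$ maximizes $\Lambda s+g(s)$ and $r_0$ maximizes $g(s)$.
Comparing the two maximizations gives $r\ge r_0$.
If $r=r_0$, then $T=G$, so suppose $r>r_0$.
For $s>r$ we have $g(s)\le g(r)-\Lambda(s-r)$, which gives (a).
Let $\theta$ be the least nonnegative integer satisfying (b).
Then $\theta\le\Lambda+1$ by the choice of $r$, and $\theta\ge1$ because $g(r_0)\ge g(r)$.
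Since (b) fails at $\theta-1$ for some $s<r$, and $r-s\le m$, we get (c).
So $T\cap H$ is exposed.

\medskip\noindent\emph{The list is short.}
Fix $\theta$ and $r\ge1$, and fix one of the at most $m$ codes that partition the $r$-subsets of $H$.
Let $\cC$ consist of the members of this code that some generic menu exposes at $\theta$.
For $\cB\subseteq\cC$, let $f_\cB$ be the disjoint union of two valuations:
\begin{itemize}
\item the matroid-based valuation on $H$ with matroid $\cM(H,r,\cB)$ and weights $\theta+\eps_e$;
\item the additive valuation on $[m]\setminus H$ with weights $\eps_e$.
\end{itemize}
All weights are at most $\Lambda+1+2K\le m^6$, so $f_\cB\in\cV$.
For every bundle $S$,
\[
f_\cB(S)\le\theta\min\{|S\cap H|,r\}+\eps(S).
\]
Equality holds when $S\cap H$ is independent.
When $S\cap H\in\cB$, the left side is smaller by more than $K$.

Take $U\in\cC$, and take $v_{-i}$ whose menu exposes $U=T_r\cap H$ at $\theta$.
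If $U\notin\cB$, then (a), (b), and genericity make $T_r$ the unique best bundle for $f_\cB$, so she receives it.
If $U\in\cB$, her utility for $T_r$ is below $\theta r+g(r)-K$.
By (c) and $K>m$, another bundle is strictly better, so she does not receive $T_r$.

The outcome is a function of the messages, and each message depends only on its sender's valuation.
So $f_\cB$ and $f_{\cB'}$ send different messages whenever $\cB\ne\cB'$.
Hence $|\cC|\le c$.
Summing over $\theta$, $r$, and the codes gives $|\cL(i,H,\eps)|\le1+c(\Lambda+1)m^2\le cm^8$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:welfare}]
An item lies outside $B$ with probability at least $1/2$.
Given this, it lies in $A_i$ for some active $i$ with probability
\[
1-\Big(1-\frac1{2(n-1)}\Big)^n\ge1-\mathrm{e}^{-1/2}>\frac13.
\]
So the expected optimum is at least $\Lambda m/6$.

Now fix a mechanism.
Let $S_i$ be bidder $i$'s bundle, and let $G_i$ be the bundle she would receive with valuation $a_{H_i,\eps_i,0}$ against the same opponents.
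Let $F_i$ be the indicator that her menu is not generic for $(H_i,\eps_i)$, and define
\[
R_i:=\max_{U\in\cL(i,H_i,\eps_i)}\{|U\setminus B|-3|U\cap B|\}\ge0.
\]
By Lemma~\ref{lem:list}, every active bidder satisfies
\[
|S_i\cap A_i|\le|G_i\cap A_i|+3|S_i\cap B|+R_i+mF_i.
\]
The bundles $S_i$ are disjoint, and the background values contribute at most $2Km=\Lambda$ in total.
So the welfare is at most
\begin{equation}\label{eq:welfare}
\Lambda\Big(1+4|B|+\sum_i\big(|G_i\cap A_i|+R_i+mF_i\big)\Big).
\end{equation}
We have $\E|B|=m/n$, and we bound the three sums in turn.

\medskip\noindent\emph{Gifts.}
The bundle $G_i$ is a function of $\eps_i$ and $v_{-i}$.
It is therefore independent of $i$'s coin, and it equals $S_i$ when she is inactive.
So $\frac12\sum_i\E|G_i|\le\sum_i\E|S_i|\le m$.
Given $B$, it is also independent of $A_i$.
Hence
\[
\sum_i\E|G_i\cap A_i|\le\frac{2m}{n-1}\le\frac{4m}{n}.
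\]

\noindent\emph{Lists.}
Condition on $H_i$ and $\eps_i$, which fixes the list.
Each item has probability $1/n$ of being in $B$ and probability $1/n$ of being in $A_i$.
So after conditioning, each item of $H_i$ is in $B$ independently with probability $1/2$.
For any $U\subseteq H_i$,
\[
\E\Big[2^{(|U\setminus B|-3|U\cap B|)/2}\Big]=\Big(\frac{2^{1/2}+2^{-3/2}}{2}\Big)^{|U|}\le1.
\]
Summing over the list gives $\E[2^{R_i/2}]\le2^km^8\le2^{9k}$.
By Jensen's inequality, $\E[R_i]\le18k$.

\medskip\noindent\emph{Ties.}
We use the isolation argument of~\cite{MVV87}.
The vector $\eps_i$ is independent of $H_i$ and of the menu, so condition on both.
Fix $s$, an item $e$, and all coordinates of $\eps_i$ other than $e$.
Among the bundles with $|S\cap H_i|=s$, the best one containing $e$ ties with the best one avoiding $e$ for at most one value of the remaining coordinate.
Two distinct maximizers would give such a tie for some $e$.
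So $\E[F_i]\le(m+1)m/K\le2/m^2$, and $\sum_im\,\E[F_i]\le2n/m\le1$.

\medskip
Substituting into~\eqref{eq:welfare}, the expected welfare is at most $\Lambda(2+8m/n+18nk)$.
Since $nk\le m/n$ and $1\le m/n$, this is at most $28\Lambda m/n$.
\end{proof}

\end{document}
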